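\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\renewcommand{\labelenumi}{{\rm\bf\Roman{enumi}.}}
\newcommand{\Ri}{{\bf R}}
\newcommand{\Ci}{{\bf C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\gh}{\mathfrak{h}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}
\newcommand{\proof}{\noindent{\bf Proof}\hspace{7pt}}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1}\hspace{7pt}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}\hspace{7pt}}
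\newcommand{\qed}{\hfill$\Box$\bigskip}

\begin{document}

\begin{center}
{\Large\bf Sharp multiplier exponents for degenerate elliptic}\\[2mm]
{\Large\bf operators with measurable coefficients}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $h$ be a strongly local Dirichlet form on a geodesic space with doubling dimension $Q$, and suppose that its heat kernel has two-sided Gaussian or sub-Gaussian bounds. We study the operators $H_a=-{\rm div}\,a\nabla$ obtained by multiplying the energy measure of $h$ by a function $a$ with $1\leq a\leq\Lambda$.

We prove that if $\Lambda$ is large enough and $a$ is generic then, for every $p$, the critical order in the $L_p$ multiplier theorem for $H_a$ is exactly
\[
Q\,|1/p-1/2|\;.
\]
The same number is critical for Riesz means, the holomorphic functional calculus, the complex time semigroup and the resolvent. Thus the theorem of Duong, Ouhabaz and Sikora is sharp within the equivalence class of each such form. The proof simulates a network of masses and springs with a coefficient of bounded contrast and then uses a fixed point argument to drive a wave through a tree which fills a large ball.

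Applications include all classes of Gru\v{s}in operators introduced by Robinson and Sikora, subelliptic operators on all stratified groups, and the Sierpi\'nski gasket and carpet.
\end{abstract}

\section{Introduction}\label{S1}

The multiplier theorem of Mihlin and H\"ormander \cite{Hor} shows that a function $F(-\Delta)$ of the Laplacian on $\Ri^d$ is of weak type $(1,1)$ if $F$ has more than $d/2$ derivatives in a scale invariant sense. Christ \cite{Chr} and Mauceri and Meda \cite{MaM} obtained the same conclusion for sublaplacians on stratified groups, with $d$ replaced by the homogeneous dimension. The work of Alexopoulos \cite{Ale}, Hebisch \cite{Heb2} and Duong, Ouhabaz and Sikora \cite{DOS} then showed that volume doubling and a Gaussian upper bound on the heat kernel are sufficient. The relevant dimension is the doubling dimension $Q$, the infimum of the exponents $q$ for which the volumes of balls satisfy
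\begin{equation}
|B(x\,;R)|\leq C_q\,(R/r)^{q}\,|B(x\,;r)|\qquad\mbox{for all $x$ and all $R\geq r>0$.}
\label{eQ}
\end{equation}
Under these two hypotheses a H\"older condition on $F$ of order $s>Q\,|1/p-1/2|$ makes $F(H)$ bounded on $L_p$. Since two-sided Gaussian bounds are preserved when a form is replaced by an equivalent form, this theorem applies to whole classes of operators with measurable coefficients.

It is much less clear whether $Q$ is the correct dimension, or only the one supplied by the proof. Two lines of research bear on this question.

The first lowers the exponent for particular operators. M\"uller and Stein \cite{MSt} and Hebisch \cite{Heb1} found that half the topological dimension suffices on the Heisenberg groups. Martini and M\"uller \cite{MM2} proved that the threshold is strictly below $Q/2$ on every two-step group, and Han and Yang \cite{HY} reached half the topological dimension on the Engel group. The development has been similar for the Gru\v{s}in operators of Robinson and Sikora \cite{RS1}. These are the divergence form operators on $\Ri^{n_1}\times\Ri^{n_2}$ whose coefficient matrix is measurable and comparable with that of
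\begin{equation}
H_\delta=-\nabla_{x_1}\,c_1(x_1)\,\nabla_{x_1}-c_2(x_1)\,\nabla_{x_2}^2\;.
\label{eGr}
\end{equation}
Here $c_j(x_1)=|x_1|^{2\delta_j}$ for $|x_1|\leq1$ and $c_j(x_1)=|x_1|^{2\delta_j'}$ for $|x_1|\geq1$, with $\delta_1,\delta_1'\in[0,1)$ and $\delta_2,\delta_2'\geq0$. Their doubling dimension is $D\vee D'$, where
\[
D=(n_1+n_2(1+\delta_2-\delta_1))/(1-\delta_1)
\]
and $D'$ is given by the same formula with primed parameters. Robinson and Sikora proved multiplier theorems with this dimension and suggested that it could often be reduced. That has been confirmed for several model operators \cite{MS} \cite{MM1} \cite{DM}.

The second line provides lower bounds. The principal method is transplantation to a Euclidean problem \cite{KST}. Martini, M\"uller and Nicolussi Golo \cite{MMN} showed that half the topological dimension is necessary for every smooth sublaplacian. Recent examples on two-step groups \cite{Two} have a larger threshold, although by \cite{MM2} it remains below $Q/2$. These results use smoothness or invariance of the coefficients, and they do not determine the exponent required for an equivalence class.

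In this paper we determine that exponent for every class with two-sided heat kernel bounds. Let $h$ be a strongly local regular Dirichlet form, with energy measure $\Gamma$, on a geodesic doubling space. Assume that its heat kernel is bounded above and below by expressions of the form
\begin{equation}
C\,|B(x\,;t^{1/\beta})|^{-1}\exp\Big(-c\,(d(x\,;y)^\beta/t)^{1/(\beta-1)}\Big)
\label{eHK}
\end{equation}
with $\beta\geq2$. Let $H_a$ be the operator associated with the form $h_a(u)=\int a\,d\Gamma(u)$. Our main result, Theorem~\ref{tmain}, is that there is a $\Lambda_*<\infty$ with the following property. {\em If $\Lambda\geq\Lambda_*$ then, for a dense $G_\delta$ set of coefficients $a$ with values in $[1,\Lambda]$ and for all $p$, the critical order of $H_a$ for spectral multipliers, Riesz means, the holomorphic calculus, the complex time semigroup and the resolvent is equal to $Q\,|1/p-1/2|$.} Neither the measure nor the distance is changed. The operators are obtained from the given one by a scalar factor in the coefficients.

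In particular the exponents in Theorems~8.2--8.4 of \cite{RS1} are optimal for every choice of the parameters. On each stratified group the homogeneous dimension is the correct one as soon as measurable coefficients are admitted. On the Sierpi\'nski gasket and carpet the correct dimension for this class is the Hausdorff dimension, and not the smaller spectral dimension.

The lower bounds all follow from one quantitative estimate, Theorem~\ref{tres}. Given $x$, $r$ and a large $N$ we construct a coefficient, with contrast independent of these data, such that
\[
\|z\,(H_a-z)^{-1}\|_{p\to p}\geq N\,(\log N)^{-C}\,\Big(|B(x\,;Nr)|/|B(x\,;r)|\Big)^{|1/p-1/2|}
\]
at a point $z$ with $\arg z\sim1/N$. The test function is a wave which is emitted by a resonator near $x$ and spreads over $B(x\,;Nr)$ before it is absorbed.

There are two obstacles to the construction. First, the space has no coordinates or symmetries, and its irregularities may scatter waves at every scale. We therefore divide it into stiff cells separated by thin soft layers (Section~\ref{S3}) and show that $H_a$ then acts, at one frequency scale, like a network with adjustable springs (Section~\ref{S4}). Secondly, since the contrast is bounded, the error in this comparison does not tend to zero as $N\to\infty$. It cannot be neglected over a distance of $N$ wavelengths. In Section~\ref{S5} we compensate for it exactly by tuning the springs along a well separated tree.

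Several ingredients have precedents. Spectral gaps are opened by high contrast in \cite{FK} \cite{HL}, and high contrast media are approximated by networks in \cite{BoP}. Colin de Verdi\`ere \cite{CdV} combined approximation by graphs with a topological argument to prescribe finitely many eigenvalues of a Laplacian. Our decay estimate follows the localization method of M{\aa}lqvist and Peterseim \cite{MP}. The local lemma is applied to random partitions of doubling spaces in \cite{GKL}, and the category argument is in the spirit of \cite{Sim}. The additional requirement here is that every estimate be uniform in the size of the network and use only the heat kernel hypotheses.

\section{Preliminaries}\label{S2}

Throughout, $(X,d)$ is a geodesic metric space with more than one point whose closed balls are compact, and $\mu$ is a Radon measure with full support. We write $|A|=\mu(A)$ and $A^s=\{x:d(x\,;A)<s\}$. Balls $B(x\,;r)$ are open.

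Let $h$ be a strongly local regular Dirichlet form on $L_2(X)$ with energy measures $\Gamma(u,v)$, normalized by $h(u,v)=\Gamma(u,v)(X)$. We extend $h$ and $\Gamma$ {\em bilinearly} to complex functions and set $\Gamma(u)=\Gamma(u,\overline u)$ and $h(u)=h(u,\overline u)$. Functions in $D(h)$ are represented by their quasi-continuous versions. We freely use the Leibniz rule, the Cauchy--Schwarz inequality and the fact that $\Gamma(u)$ vanishes on any open set where $u$ is constant (see \cite{FOT}, Section~3.2).

We assume that there are $C_0\geq1$ and $\beta\geq2$ such that the following hold for all $x\in X$ and $r>0$.
\begin{itemize}
\item[(D)] $|B(x\,;2r)|\leq C_0\,|B(x\,;r)|$.
\item[(P)] $\inf_{\kappa\in\Ci}\int_{B(x;r)}|u-\kappa|^2\,d\mu\leq C_0\,r^\beta\,\Gamma(u)(B(x\,;C_0r))$ for all $u\in D(h)$.
\item[(S)] There is a $\varphi\in D(h)$, supported in $B(x\,;2r)$, with $0\leq\varphi\leq1$ and $\varphi=1$ on $B(x\,;r)$, such that for all $u\in D(h)$
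\[
\int|u|^2\,d\Gamma(\varphi)\leq C_0\int_{B(x;2r)}\big(d\Gamma(u)+r^{-\beta}|u|^2\,d\mu\big)\;.
\]
\end{itemize}
Given (D), the pair (P), (S) is equivalent to the two-sided bounds (\ref{eHK}). See \cite{BBK} \cite{GHL}, and also \cite{KM1}, Section~2, and \cite{KM2}, Section~4, for the inclusion of bounded spaces. If $\beta=2$ and $d$ is the intrinsic distance then truncations of the distance function satisfy (S), and one recovers the usual hypotheses of doubling and the Poincar\'e inequality \cite{Stu}.

The letters $C$, $c$ denote positive constants, possibly different at each occurrence, which depend only on $C_0$ and $\beta$. We call such constants {\em structural} and write $f\sim g$ if $cf\leq g\leq Cf$. Their independence of the parameters $L$, $M$ and $n$ introduced below is essential. Since $X$ is geodesic, (D) implies
\begin{equation}
c\,(R/r)^c\leq|B(x\,;R)|/|B(x\,;r)|\leq C\,(R/r)^C\qquad(0<r\leq R\leq\diam X)\;.
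\label{evol}
\end{equation}
Moreover, an $r$-separated subset of a ball of radius $R\geq r$ has at most $C(R/r)^C$ points.

Let $\cA_\Lambda$ be the set of Borel functions $a\colon X\to[1,\Lambda]$. For $a\in\cA_\Lambda$ define
\[
h_a(u,v)=\int a\,d\Gamma(u,v)\;,\qquad D(h_a)=D(h)\;.
\]
This is a strongly local regular Dirichlet form which again satisfies (P) and (S). Hence the corresponding operator $H_a$ has the kernel bounds (\ref{eHK}).

We need two lemmas. Call a bounded function $b>0$ {\em moderate} if $b(x)\leq\exp(d(x\,;y))\,b(y)$ for all $x,y$. For such $b$ and a Borel set $S$ put
\[
\cI_b(u\,;S)=\int_Sb\,\big(d\Gamma(u)+|u|^2\,d\mu\big)\;,\qquad\cI_b(u)=\cI_b(u\,;X)\;.
\]

\begin{lemma}\label{lcut}
Let $A$ be bounded and $s\in(0,1]$. There is a $\chi\in D(h)$, supported in $A^s$, with $0\leq\chi\leq1$ and $\chi=1$ on a neighbourhood of $\overline A$, such that $\chi D(h)\subseteq D(h)$ and
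\[
\int_Sb\,|u|^2\,d\Gamma(\chi)\leq C\,s^{-\beta}\,\cI_b(u\,;S^s\cap A^s)\;,\qquad
\cI_b(\chi u)\leq C\,s^{-\beta}\,\cI_b(u\,;A^s)
\]
for all moderate $b$, all Borel sets $S$ and all $u\in D(h)$.
\end{lemma}
\proof
Take a maximal $s/8$-separated subset $\{y_k\}$ of $A$ and let $\varphi_k$ be given by (S) for $B(y_k\,;s/4)$. Set $\chi=1\wedge\sum_k\varphi_k$. The balls $B(y_k\,;s/2)$ have bounded overlap, so $\Gamma(\chi)\leq C\sum_k\Gamma(\varphi_k)$. Each of these balls which meets $S$ lies in $S^s\cap A^s$, and $b\sim b(y_k)$ on it. Summation of (S) gives the first bound. The other assertions follow from the Leibniz rule, first for bounded $u$ and then by truncation.\qed

\begin{lemma}\label{lpert}
Let $a,a'\in\cA_\Lambda$ and $z=\lambda(1+\ii\eta)$ with $\lambda>0$ and $\eta\in(0,1]$. If $u=(H_a-z)^{-1}f$ and $u'=(H_{a'}-z)^{-1}f$ then
\[
\|u'-u\|_2^2\leq2\,\lambda^{-1}\eta^{-2}\int|a-a'|^2\,d\Gamma(u)\;.
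\]
\end{lemma}
\proof
Denote the integral by $J$ and put $v=u'-u$. Then
\[
\Theta:=h_{a'}(v)-z\,\|v\|_2^2=\int(a-a')\,d\Gamma(u,\overline v)\;,
\]
so $|\Theta|^2\leq J\,h_{a'}(v)$. The imaginary part gives $\lambda\eta\,\|v\|_2^2\leq|\Theta|$, and the real part then gives $h_{a'}(v)\leq2|\Theta|/\eta$. Hence $|\Theta|\leq2J/\eta$ and the bound follows.\qed

\section{Cells and trees}\label{S3}

This section is purely geometric. We first construct connected cells of size $L\gg1$ which are separated by layers of thickness comparable to one and of small total volume.

\begin{prop}\label{pcell}
For each $L$ larger than a structural constant there are a maximal $L$-separated set $\{x_i\}_{i\in I}$, compact connected sets $Z_i$ and a connected graph $\cG$ with vertex set $I$ which have the following properties. Here $Z=\bigcup_iZ_i$, $m_i=|Z_i|$ and $C_1$ is structural.
\begin{enumerate}
\item $B(x_i\,;L/8)\subseteq Z_i\subseteq B(x_i\,;3L/2)$, $\;d(Z_i\,;Z_k)\geq10$ for $i\neq k$, and $d(x\,;Z)\leq C_1$ for all $x\in X$.
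\item $|B(x_i\,;3L)\backslash Z|\leq C\,L^{-1}m_i$.
\item The graph distance satisfies $\rho(i\,;k)\sim d(x_i\,;x_k)/L$.
\item For each edge $e=\{j,k\}$ there is a point $y_e$ at distance at most $C_1$ from both $Z_j$ and $Z_k$, and at distance at least $cL$ from every other $Z_i$.
\end{enumerate}
\end{prop}

Both the cells and the tree needed later are grown by attaching geodesic segments to a closed set $Y$. Each segment meets the set already constructed only at one endpoint, its {\em foot}. Every point of the resulting set then has a unique {\em descending path} to $Y$, which follows successive segments to their feet.

\begin{lemma}\label{lgrow}
Let $Y$ be a non-empty closed subset of a doubling geodesic metric space with compact closed balls. Let $0<s\leq R$ and let $A$ be a set of points at distance at most $R$ from $Y$. By attaching a locally finite family of segments to $Y$ one can obtain a closed set $F$ with the following properties, where the constants depend only on the doubling constant.
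\begin{enumerate}
\item $d(x\,;F)\leq2s$ for all $x\in A$.
\item Every descending path has length at most $CR$.
\item If $y,y'\in F$ and $d(y\,;y')\leq cs$ then, after a length at most $C\,d(y\,;y')$, their descending paths either reach a common point or reach two points of $Y$ at distance less than $s$.
\end{enumerate}
\end{lemma}
\proof
Put $s_k=2^ks$ and let $k_0\geq0$ be the least integer with $4s_{k_0}\geq R$. We proceed in stages $k=k_0,\ldots,0$. At the start of stage $k$ each point of $A$ is within $4s_k$ of the current set. Take a maximal $s_k$-separated subset of $A$ and split it into at most $C$ classes, each $13s_k$-separated. The classes are treated in successive rounds. In a round, each point of the class whose distance from the current set is at least $s_k$ is joined to that set by a shortest segment. At the end of the stage each point of $A$ is within $2s_k=4s_{k-1}$ of the current set. This proves Statement~I. A descending path uses at most one segment from each round, which proves Statement~II.

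The segments of one round have length at most $4s_k$ and mutual distance at least $5s_k$. Since they are shortest segments, we have the following property.
\begin{itemize}
\item[$(*)$] A point of a segment at distance $t$ from its foot is at distance at least $t$ from $Y$ and from all other segments of the same or earlier rounds.
\end{itemize}
A segment which meets a ball $B(y\,;s)$ contains a point of $B(y\,;2s)$ at distance at least $s$ from its foot. By $(*)$ such points on different segments are $s$-separated. Hence $B(y\,;s)$ meets at most $C_2$ segments, where $C_2$ depends only on the doubling constant.

Give the points of $Y$ rank zero, and give each other point of $F$ the number of the round in which it was added. Suppose $t=d(y\,;y')\leq2^{-C_2-2}s$. As long as the two points are neither both in $Y$ nor on a common segment, move a point of maximal rank to the foot of its segment. By $(*)$ the length of the move is at most the current distance between the points. Thus after $k$ moves the total displacement is at most $(2^k-1)t$ and the distance is at most $2^kt$. The segments used are distinct, and those used in the first $C_2+1$ moves would all meet $B(y\,;s)$. So the process stops after at most $C_2$ moves. If the points are then on a common segment, one descends to the other. This proves Statement~III.\qed

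\proofof{Proposition~\ref{pcell}}
Fix a maximal $L$-separated set and a structural $s$ with $cs\geq10$, where $c$ is the constant of Lemma~\ref{lgrow}.III. For each ordered pair $i\neq i'$ with $d(x_i\,;x_{i'})\leq3L$ select a geodesic $g_{ii'}$ from $x_i$ to $x_{i'}$. Let $w_i$ be independent random variables, uniformly distributed in $[0,L/4]$, and put $f_i=d(\cdot\,;x_i)+w_i$. The set $I_i=\{k:d(x_k\,;x_i)<6L\}$ has at most $C$ elements.

For $\sigma\in(0,1)$ call $i$ {\em bad} if one of the following occurs.
\begin{itemize}
\item[(a)] The set of $x\in B(x_i\,;3L)$ such that $|f_j(x)-f_k(x)|<s$ for some distinct $j,k\in I_i$ has measure greater than $(\sigma L)^{-1}|B(x_i\,;3L)|$.
\item[(b)] At some point of some $g_{ii'}$ one has $|f_j-f_k|<\sigma L$ and $|f_j-f_l|<\sigma L$ for three distinct $j,k,l\in I_i$.
\end{itemize}
For fixed $x$ and $j\neq k$ the probability that $|f_j(x)-f_k(x)|<s$ is at most $8s/L$. By Markov's inequality (a) has probability at most $C\sigma$. To estimate (b), choose at most $C/\sigma$ points which are $\sigma L$-dense on the geodesics. If (b) occurs then the two inequalities hold at one of these points with $3\sigma L$ in place of $\sigma L$. At each point this has probability at most $C\sigma^2$. Therefore $i$ is bad with probability at most $C\sigma$.

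This event depends only on the $w_k$ with $k\in I_i$, so it is independent of the family of all but $C$ of the other events. Fix a small structural $\sigma$. By the Lov\'asz local lemma (\cite{AS}, Chapter~5), any finite number of the events can be avoided simultaneously. They are open subsets of the compact space $[0,L/4]^I$, by Fatou's lemma in case (a). Hence we may fix weights for which no index is bad.

Define
\[
Y_i=\{x:f_i(x)\leq f_k(x)-s\mbox{ for all }k\neq i\}\;,\qquad Y=\textstyle\bigcup_iY_i\;.
\]
Since $\min_kf_k\leq5L/4$, the compact set $Y_i$ lies within $5L/4$ of $x_i$. It contains $B(x_i\,;L/8)$. It is connected because it contains every geodesic from one of its points to $x_i$. As $f_i-f_k$ is $2$-Lipschitz, $d(Y_i\,;Y_k)\geq s$ for $i\neq k$. The failure of (a) gives
\[
|B(x_i\,;3L)\backslash Y|\leq C\,L^{-1}|B(x_i\,;3L)|\;.
\]
A ball disjoint from $Y$ has radius at most $L$ and lies in some $B(x_i\,;2L)$. By (D) its radius is therefore at most $CL^{1-c}$.

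Apply Lemma~\ref{lgrow} with $A=X$ and $R=CL^{1-c}$, and let $Z_i$ be the set of points which descend to $Y_i$. Then $Z_i$ lies within $CL^{1-c}$ of $Y_i$. Statement~III of the lemma shows that $d(Z_i\,;Z_k)\geq10$. Statements~I and II of the proposition follow, with $C_1=2s$.

Declare $\{j,k\}$ to be an edge if $j\neq k$ and some point $y_e$ of a selected geodesic is within $C_1$ of both $Z_j$ and $Z_k$. If $x\in g_{ii'}$ and $d(x\,;Z_l)\leq\sigma L/8$ then $l\in I_i$ and $d(x\,;Y_l)\leq\sigma L/4$, so $f_l(x)\leq\min_kf_k(x)+\sigma L/2$. Since (b) fails, there are at most two such $l$. This proves Statement~IV.

Finally, the closed sets $\{x:d(x\,;Z_l)\leq C_1\}$ with $l\in I_i$ cover the connected set $g_{ii'}$. Hence $\rho(i\,;i')\leq C$. Subdividing an arbitrary geodesic into pieces of length at most $L$ gives $\rho(i\,;k)\leq C\,d(x_i\,;x_k)/L$. The reverse bound holds because adjacent vertices satisfy $d(x_j\,;x_k)\leq4L$.\qed

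We regard $\cG$ as a geodesic space with edges of unit length. It has bounded degree and is doubling, with structural constants. In particular a ball of radius $n\geq1$ contains at most $Cn^C$ vertices and edges. Also $m_k\leq C(1+\rho(i\,;k))^Cm_i$. Distances to an edge are measured to its midpoint.

For $e=\{j,k\}$ put $m_e=m_j+m_k$. A subtree $T$ is identified with its set of edges. We denote its path distance by $\rho_T$ and write $m(T)=\sum_{e\in T}m_e$.

\begin{prop}\label{ptree}
Let $i_0\in I$, let $n$ exceed a structural constant, and assume $nL\leq\diam X$. Put $\ell=\lceil(\log n)^2\rceil$. There are a finite subtree $T$ of $\cG$ and an edge $o\in T$ such that
\begin{enumerate}
\item $c\,\ell\leq\rho(i_0\,;e)\leq Cn$ and $\rho_T(o\,;e)\leq Cn$ for all $e\in T$,
\item $\rho_T(e\,;f)\leq C\rho(e\,;f)$ for all $e,f\in T$ with $\rho(e\,;f)\leq c\,\ell$,
\item $m(T)\geq\ell^{-C}\,|B(x_{i_0}\,;nL)|$ and $m_o\leq\ell^{\,C}m_{i_0}$.
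\end{enumerate}
\end{prop}
\proof
Apply Lemma~\ref{lgrow} in $\cG$ with $Y=\{i_0\}$, $s=\ell$, $R=n$ and $A$ the set of vertices within distance $n$ of $i_0$. The attached segments are unions of edges, so we obtain a subtree $T_0$ of depth at most $Cn$. Statement~III of the lemma gives $\rho_{T_0}\leq C\rho$ for all pairs of its points with $\rho\leq c\,\ell$.

The balls $B(x_j\,;C\ell L)$, with $j$ a vertex of $T_0$, cover $B(x_{i_0}\,;cnL)$. Hence the sum of the masses $m_j$ of these vertices is at least $\ell^{-C}|B(x_{i_0}\,;nL)|$. There are at most $\ell^{\,C}$ vertices of depth at most $\ell$, and their total mass is at most $\ell^{\,C}m_{i_0}$. By (\ref{evol}) this is less than half of the whole mass if $n$ is large. Consequently some vertex $j_0$ of depth $\ell$ has proper descendants of total mass at least $\ell^{-C}|B(x_{i_0}\,;nL)|$.

Let $T$ be the subtree spanned by $j_0$ and its descendants, and let $o$ be an edge of $T$ at $j_0$. All points of $T$ have depth at least $\ell$, and so are at distance at least $c\,\ell$ from $i_0$. The other assertions are immediate.\qed

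\section{Comparison with networks}\label{S4}

We now construct coefficients for which the cells act as masses $m_i$ and the edges as springs of prescribed strength. Orient the edges by choosing $\sigma_{ej}=1$ and $\sigma_{ek}=-1$ for $e=\{j,k\}$, with $\sigma_{ei}=0$ for all other $i$. Define the matrix
\[
P_{ei}=\sigma_{ei}\,(m_e/m_i)^{1/2}\;.
\]
Its non-zero entries have modulus between $1$ and $C$. A family $t=(t_e)$ with $t_e\in[0,1]$ is regarded as a diagonal matrix. The network operator $P^*tP$ does not depend on the orientation. Let $\langle u\rangle_i$ denote the mean of $u$ over $B(x_i\,;1)$.

\begin{prop}\label{pnet}
There is a structural $\alpha>0$ such that for each $\varepsilon>0$ one can choose $L$, $\lambda>0$ and $\Lambda_*$, depending only on $\varepsilon$, $C_0$ and $\beta$, with the following property. For each $t$ there is a coefficient $a=a_t\in\cA_{\Lambda_*}$, and for each $\zeta\in\Ci$ with $|\zeta|<2$ there are functions $u_i\in D(h)$ and a symmetric matrix $E=E(t,\zeta)$, such that the following hold.
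\begin{enumerate}
\item $|E_{ik}|\leq\varepsilon\exp(-2\alpha\rho(i\,;k))$. The entries are continuous in $t\in l_\infty$, holomorphic in $\zeta$, and real for real $\zeta$.
\item $\langle u_i\rangle_k=\delta_{ik}$ and $\cI_1(u_i\,;S)\leq C\,m_i\exp(-c\,d(x_i\,;S)/L)$ for every Borel set $S$.
\item If $\xi\in l_1(I)$ and $u=\sum_im_i^{-1/2}\xi_i\,u_i$ then, for all $v\in D(h)$ with compact support,
\[
h_a(u,v)-\lambda\zeta\int uv\,d\mu=\lambda\sum_km_k^{1/2}\,\big((P^*tP-\zeta+E)\,\xi\big)_k\,\langle v\rangle_k\;.
\]
\end{enumerate}
\end{prop}
\proof
The parameters are chosen in the following order. First we take a large integer $M$ and set $\lambda=1/M$. Then we take $L$ large in terms of $M$, and in particular $L\geq M^2\exp(2M)$. The contrast is chosen last.

\step{1}{\em A partition of unity.}
The sets $X_i=\{x:d(x\,;Z_i)=d(x\,;Z)\}$ cover $X$. Each $X_i$ is within $C_1$ of $Z_i$ and at distance at least $5$ from the other cells. Let $\chi_i$ be given by Lemma~\ref{lcut} with $A=X_i$ and $s=1$. Enumerate $I$ and put
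\[
\psi_i=\Big(1\wedge\sum_{k\leq i}\chi_k\Big)-\Big(1\wedge\sum_{k<i}\chi_k\Big)\;.
\]
Then $0\leq\psi_i\leq\chi_i$, $\sum_i\psi_i=1$ and $\psi_i=\delta_{ik}$ on $Z_k^4$. The support of $\psi_i$ lies in $Z_i^{C_1+1}\subseteq B(x_i\,;2L)$. The measure $\gamma=\sum_i\Gamma(\psi_i)$ vanishes on $Z^4$, and $\gamma\leq C\sum_i\Gamma(\chi_i)$ by bounded overlap. Hence for moderate $b$
\begin{equation}
\int_Sb\,|u|^2\,d\gamma\leq C\,\cI_b(u\,;S^1)\;,\qquad\int_Sb\,d\gamma\leq C\int_{S^1}b\,d\mu\;.
\label{egam}
\end{equation}
The second bound follows from the first by taking $u=1$ on larger and larger balls. Applying it to $S=B(x_i\,;2L)\backslash Z^4$ and using Proposition~\ref{pcell}.II gives
\begin{equation}
h(\psi_i)\leq C\,L^{-1}m_i\;.
\label{epsi}
\end{equation}

Next let $y$ run through a maximal $1$-separated subset of $Z$. The balls $B(y\,;C_1+1)$ cover $X$, and each contains $B(y\,;1/2)\subseteq Z^{1/2}$. Applying (P) on these balls and summing, we find for moderate $b$
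\begin{equation}
\int b\,|u|^2\,d\mu\leq C\int b\,d\Gamma(u)+C\int_{Z^{1/2}}b\,|u|^2\,d\mu\;.
\label{epoi}
\end{equation}

\step{2}{\em The springs.}
Fix an edge $e=\{j,k\}$ with $\sigma_{ej}=1$. Put $v_e=|B(y_e\,;1)|$ and $\omega_e=\exp(-d(\cdot\,;y_e))$. A path from $Z_j$ to $Z_k$ made of two shortest segments to $y_e$ contains a point at distance exactly $5$ from $Z_j$. The unit ball about that point misses $Z$. So Proposition~\ref{pcell}.II, (D) and (\ref{egam}) give
\begin{equation}
L^{-C}m_e\leq v_e\leq C\,L^{-1}m_e\;,\qquad\int_{d(x;y_e)\geq r}\omega_e\,d\gamma\leq C\exp(-r/2)\,v_e\quad(r\geq0)\;.
\label{etail}
\end{equation}
By Proposition~\ref{pcell}.IV the points $y_e$ are $cL$-separated, and only $\psi_j$ and $\psi_k$ are non-zero on $B(y_e\,;cL)$.

Let $q_e(u,v)=\int\omega_e\,d\Gamma(u,v)$ and $q_e(u)=q_e(u,\overline u)$. For integers $n\in[M,2M]$ put $s_n=3-n/M\in[1,2]$. Let $\cV_n$ be the space of $w\in D(h)$ which vanish on $Z^{s_n}$ and on $\{x:d(x\,;y_e)>n\}$. These closed subspaces increase with $n$. By (\ref{epoi}), $q_e$ is equivalent on each of them to the square of the norm of $D(h)$. Therefore
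\[
\kappa_{e,n}=\min_{w\in\cV_n}q_e(\psi_j+w)
\]
is attained, at a real function, and decreases with $n$. One has $\kappa_{e,n}\leq q_e(\psi_j)\leq Cv_e$. Every competitor equals $1$ on $Z_j^1$ and $0$ on $Z_k^1$, so (P) on $B(y_e\,;C_1+1)$ gives $\kappa_{e,n}\geq cv_e$. We can thus choose $n=n(e)<2M$ with
\[
\kappa_{e,n}-\kappa_{e,n+1}\leq C\,M^{-1}\kappa_{e,n}\;.
\]
Write $\kappa_e=\kappa_{e,n(e)}$ and $s(e)=s_{n(e)}$. Let $B_e$ be the closed ball of radius $n(e)$ about $y_e$, let $g_e\in\cV_{n(e)}$ be the minimizer, and put $\varphi_e=\psi_j+g_e$. For $w\in\cV_{n(e)+1}$ one has $q_e(\varphi_e+\tau w)\geq\kappa_{e,n(e)+1}$ for all $\tau\in\Ci$. Minimizing over $\tau$ gives
\begin{equation}
|q_e(\varphi_e,w)|^2\leq C\,M^{-1}\kappa_e\,q_e(w)\qquad(w\in\cV_{n(e)+1})\;.
\label{eorth}
\end{equation}
Moreover $q_e(g_e)\leq Cv_e$ and $\omega_e\geq\exp(-2M)$ on $B_e$. Hence (\ref{epoi}), (\ref{etail}) and the choice of $L$ give
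\begin{equation}
h(g_e)+\|g_e\|_2^2\leq C\exp(2M)\,v_e\leq C\,M^{-2}m_e\;.
\label{eg}
\end{equation}

\step{3}{\em The coefficient.}
Put $Z_e=Z\cap B(y_e\,;3M)$ and define the open sets
\[
U=Z^1\cup\bigcup_eZ_e^{\,s(e)}\;,\qquad U'=Z^{1/2}\cup\bigcup_eZ_e^{\,s(e)-1/(2M)}\;.
\]
Then $(U')^{1/(2M)}\subseteq U\subseteq Z^2$. In particular $\gamma(U)=0$. Every $g_e$ vanishes on $U$, since the $y_e$ are $cL$-separated. Now set
\[
\tau_e=t_e\,\lambda\,m_e/\kappa_e\;,\qquad b=1+\sum_e\tau_e\,\omega_e\;,\qquad a=b+\Lambda_0\,\one_U\;.
\]
The function $b$ is moderate. By (\ref{etail}) both $\tau_e$ and $b$ are bounded by $L^C$. So $a\in\cA_{\Lambda_*}$ with $\Lambda_*=L^C+\Lambda_0$.

To choose $\Lambda_0$ consider the closed subspace
\[
\cW=\{w\in D(h):\langle w\rangle_i=0\mbox{ for all }i\}\;.
\]
The set $U_i'=U'\cap Z_i^2$ is a union of balls centred in $Z_i$, and it contains $Z_i$. Hence it is connected. Cover it by balls of radius $(6C_0M)^{-1}$ centred in $U'_i$, their number being bounded in terms of $L$, $M$ and $C_0$. Any two are joined by a chain of intersecting balls of the cover. The inequality (P) on the tripled balls only involves the energy in $U\cap Z_i^2$. Comparing means along the chains, and using $\langle w\rangle_i=0$, we obtain
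\[
\int_{U_i'}|w|^2\,d\mu\leq C_{L,M}\,\Gamma(w)(U\cap Z_i^2)\qquad(w\in\cW)
\]
with $C_{L,M}$ independent of $i$. Summing over $i$ gives $\cI_b(w\,;U')\leq L^C(1+C_{L,M})\Lambda_0^{-1}h_a(w)$. We fix $\Lambda_0$ so large that
\begin{equation}
\cI_b(w\,;U')\leq M^{-\beta-1}\,h_a(w)\qquad(w\in\cW)\;.
\label{estiff}
\end{equation}
Together with (\ref{epoi}) this yields, with a structural constant,
\begin{equation}
\cI_b(w)\leq C\,h_a(w)\qquad(w\in\cW)\;.
\label{ecoer}
\end{equation}

Let $d_{ei}=d(y_e\,;B(x_i\,;2L))$. Then $d_{ei}\geq(c\rho(e\,;i)-C)L$, and so
\begin{equation}
\sum_em_e\exp(-d_{ei}/4)\leq C\,m_i\;.
\label{esum}
\end{equation}
Since $\gamma(U)=0$ and $\tau_ev_e\leq C\lambda m_e$, it follows from (\ref{epsi}) and (\ref{etail}) that
\begin{equation}
h_a(\psi_i)\leq C\,\lambda\,m_i\;.
\label{epsia}
\end{equation}

\step{4}{\em The functions $u_i$ and their decay.}
Introduce the symmetric bilinear form
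\[
\gh(u,v)=h_a(u,v)-\lambda\zeta\int uv\,d\mu\;.
\]
If $M$ is large then (\ref{ecoer}) gives $\RRe\gh(w,\overline w)\geq h_a(w)/2$ on $\cW$. By the Lax--Milgram lemma there is a unique $w_i\in\cW$ such that $u_i=\psi_i+w_i$ satisfies
\begin{equation}
\gh(u_i,w)=0\qquad(w\in\cW)\;.
\label{eui}
\end{equation}
Moreover $h_a(w_i)\leq C\lambda m_i$, by (\ref{ecoer}), (\ref{epsia}) and $\|\psi_i\|_2^2\leq Cm_i$. Define $E$ by
\begin{equation}
\gh(u_i,\psi_k)=\gh(u_i,u_k)=\lambda\,(m_im_k)^{1/2}\,(P^*tP-\zeta+E)_{ik}\;.
\label{eE}
\end{equation}
This matrix is symmetric. The form $\gh$ depends affinely and boundedly on $(t,\zeta)$ and is real for real $\zeta$. Hence $E$ has the stated continuity, analyticity and reality.

Fix $i$ and write $w=w_i$. Put $\Omega_n=X\backslash B(x_i\,;nL)$ and
\[
\cJ(v\,;S)=\int_S\big(a\,d\Gamma(v)+b\,|v|^2\,d\mu\big)\;.
\]
For $n\geq2$ let $\chi$ be the sum of the $\psi_k$ with $x_k\in\Omega_{n+3}$. Then $\chi=0$ outside $\Omega_{n+1}$ and $\chi=1$ on $\Omega_{n+5}$. Since $1-\chi$ is a finite sum of the $\psi_k$ and $\chi$ is constant on each cell, $\chi w\in\cW$. Its support is disjoint from that of $\psi_i$, so $\gh(w,\chi\overline w)=0$ by (\ref{eui}). Therefore
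\[
\cJ(w\,;\Omega_{n+6})\leq\cJ(\chi w\,;X)\leq C\,|\gh(\chi w,\chi\overline w)|=C\,|\gh((1-\chi)w,\chi\overline w)|\;.
\]
The last expression is an integral over the shell $(n+1)L\leq d(\cdot\,;x_i)\leq(n+5)L$. Now $\Gamma(\chi)\leq C\gamma$, and $a=b$ almost everywhere with respect to $\gamma$. So the Leibniz rule and (\ref{egam}) bound it by $C\cJ(w\,;\Omega_n\backslash\Omega_{n+6})$. Hence $\cJ(w\,;\Omega_{n+6})\leq C(1+C)^{-1}\cJ(w\,;\Omega_n)$, and by iteration
\[
\cJ(w_i\,;\Omega_n)\leq C\exp(-cn)\,\lambda\,m_i\;.
\]
This proves Statement~II. With (\ref{epsia}) and (\ref{eE}) it also gives
\begin{equation}
|E_{ik}|\leq C\exp(-c\,\rho(i\,;k))\;.
\label{edecay}
\end{equation}
The series in Statement~III converges in $D(h)$ by Statement~II. If $v$ has compact support then $v-\sum_k\langle v\rangle_k\psi_k\in\cW$. So Statement~III follows from (\ref{eui}) and (\ref{eE}).

\step{5}{\em Smallness of $E$.}
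It remains to prove that $|E_{ik}|\leq C/M$. Indeed, the geometric mean of this bound and (\ref{edecay}) gives Statement~I, with a structural $\alpha$, once $M$ is large in terms of $\varepsilon$.

We approximate $u_i$ by $\Psi_i=\psi_i+\sum_e\sigma_{ei}\,g_e$. Then $u_i-\Psi_i\in\cW$ and $\Gamma(\Psi_i)(U)=0$. For every $e$ the function $\Psi_i-\sigma_{ei}\varphi_e$ is constant near $B_e$. Thus for $v\in D(h)$
\begin{equation}
h_a(\Psi_i,v)=\sum_e\sigma_{ei}\,\tau_e\int_{B_e}\omega_e\,d\Gamma(\varphi_e,v)+\int b'\,d\Gamma(\Psi_i,v)\;,
\label{esplit}
\end{equation}
where $b'=1+\sum_e\tau_e\,\omega_e\one_{X\backslash B_e}$. By (\ref{epsi}), (\ref{etail}) and (\ref{esum}),
\[
\int b'\,d\Gamma(\psi_i)\leq C\,L^{-1}m_i+C\,\lambda\sum_em_e\exp(-(M\vee d_{ei})/2)\leq C\,M^{-1}\lambda\,m_i\;.
\]
On each $B_e$ one has $b'\leq1+L^C\exp(-cL)\leq2$. Hence (\ref{eg}) and Proposition~\ref{pcell}.II give
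\begin{equation}
\int b'\,d\Gamma(\Psi_i)\leq C\,M^{-1}\lambda\,m_i\;,\qquad\|\Psi_i-\one_{Z_i}\|_2^2\leq C\,M^{-2}m_i\;.
\label{esmall}
\end{equation}
Furthermore $\varphi_e=\psi_j$ outside $B_e$, so
\begin{equation}
\tau_e\,q_e(\varphi_e)=t_e\,\lambda\,m_e\;,\qquad\tau_e\int_{X\backslash B_e}\omega_e\,d\Gamma(\varphi_e)\leq C\,M^{-1}\lambda\,m_e\;.
\label{elink}
\end{equation}
Taking $v=\Psi_k$ in (\ref{esplit}) we conclude that
\begin{equation}
\big|\gh(\Psi_i,\Psi_k)-\lambda\,(m_im_k)^{1/2}(P^*tP-\zeta)_{ik}\big|\leq C\,M^{-1}\lambda\,(m_im_k)^{1/2}\;.
\label{emain}
\end{equation}

Next we show that
\begin{equation}
|\gh(\Psi_i,w)|^2\leq C\,M^{-1}\lambda\,m_i\,h_a(w)\qquad(w\in\cW)\;.
\label{enear}
\end{equation}
The term containing $b'$ satisfies this bound by (\ref{esmall}). The term $\lambda\zeta\int\Psi_iw\,d\mu$ satisfies it by (\ref{ecoer}), since $\lambda=1/M$. There remain at most $C$ terms of (\ref{esplit}), one for each edge $e$ at $i$.

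Let $\chi$ be the function of Lemma~\ref{lcut} for $B_e$ with $s=1$, and $\chi'$ that for $Z_e^{\,s(e)-1/M}$ with $s=1/(2M)$. The lemma, (\ref{estiff}) and (\ref{ecoer}) give
\[
\cI_b(\chi'w)\leq C\,M^{-1}h_a(w)\;,\qquad\cI_b(w')\leq C\,h_a(w)\;,\qquad\mbox{where }w'=\chi\,(w-\chi'w)\;.
\]
Moreover $w'\in\cV_{n(e)+1}$, and $w=\chi'w+w'$ near $B_e$. Therefore
\[
\int_{B_e}\omega_e\,d\Gamma(\varphi_e,w)=\int_{B_e}\omega_e\,d\Gamma(\varphi_e,\chi'w)+q_e(\varphi_e,w')-\int_{X\backslash B_e}\omega_e\,d\Gamma(\varphi_e,w')\;.
\]
Multiply by $\tau_e$ and use $\tau_e\omega_e\leq b$. Each term on the right is then bounded by $C(M^{-1}\lambda m_eh_a(w))^{1/2}$. For the first and third this follows from (\ref{elink}) and the Cauchy--Schwarz inequality, and for the second from (\ref{eorth}). This proves (\ref{enear}).

By (\ref{eui}), (\ref{enear}) and coercivity, $h_a(u_i-\Psi_i)\leq CM^{-1}\lambda m_i$. A second application of (\ref{enear}) gives
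\[
|\gh(u_i,u_k)-\gh(\Psi_i,\Psi_k)|=|\gh(u_i-\Psi_i,\Psi_k)|\leq C\,M^{-1}\lambda\,(m_im_k)^{1/2}\;.
\]
Comparison with (\ref{eE}) and (\ref{emain}) shows that $|E_{ik}|\leq C/M$.\qed

\section{Waves on trees}\label{S5}

In this section we switch off all springs outside the tree of Proposition~\ref{ptree}. The remaining springs are tuned so that a small source at the edge $o$ excites every edge of the tree.

\begin{prop}\label{pwave}
There is a structural $\varepsilon>0$ with the following property. Let $E$ be given by Proposition~$\ref{pnet}$ for this $\varepsilon$, and let $T$, $o$ be given by Proposition~$\ref{ptree}$ with $n$ large. Let $0<\eta\leq\varepsilon/n$ and $\zeta=1+\ii\eta$. Then there are $t$, $\xi\in l_1(I)$ and $\kappa\in\Ci$ such that
\begin{enumerate}
\item $\big((P^*tP-\zeta+E(t,\zeta))\,\xi\big)_i=\kappa\,P_{oi}$ for all $i\in I$, and $|\kappa|\leq C\,\eta\,m(T)^{1/2}$,
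\item $|(P\xi)_e|\geq m_e^{1/2}$ for all $e\in T$,
\item $|\xi_i|\leq C\,m(T)^{1/2}\sum_{e\in T}\exp(-\alpha\rho(i\,;e))$ for all $i\in I$.
\end{enumerate}
\end{prop}

For $e\in T$ let $T_e$ be the set of edges whose path to $o$ contains $e$. Thus $e\in T_e$ and $T_o=T$. For $e\neq o$ let $e^-$ be the next edge on the path from $e$ to $o$. We note that
\begin{equation}
\rho_T(f\,;g)=\rho_T(f\,;e)+\rho_T(e\,;g)\qquad(f\in T_e,\ g\in T\backslash T_e)\;.
\label{epath}
\end{equation}

The amplitude of the wave is prescribed in advance. It has to be large enough on each edge to carry the energy which is absorbed beyond that edge.

\begin{lemma}\label{lamp}
There are numbers $A_e>0$, $e\in T$, such that
\begin{equation}
A_e^2\geq m_e\;,\qquad m(T)\leq A_o^2\leq\sum_{f\in T}A_f^2\leq C\,m(T)\;,\qquad\sum_{f\in T_e}A_f^2\leq C\,n\,A_e^2
\label{eA1}
\end{equation}
and
\begin{equation}
\sum_{f\in T}A_f\exp(-\alpha\rho(e\,;f))\leq C A_e\;,\qquad
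\sum_{f\in T_e}\,\sum_{g\in T\backslash T_e}A_fA_g\exp(-\alpha\rho(f\,;g))\leq C A_e^2\;.
\label{eA2}
\end{equation}
\end{lemma}
\proof
By Proposition~\ref{ptree}.II there is a structural $\alpha'>0$ such that $\alpha\rho(f\,;g)\geq2\alpha'\rho_T(f\,;g)$ whenever $\rho(f\,;g)\leq c\,\ell$. Since $\rho_T\geq\rho$, one has $\sum_f\exp(-\alpha'\rho_T(e\,;f))\leq C$. Put $m_o'=m(T)$ and $m_f'=m_f$ for $f\neq o$, and define
\[
\pi_f=m'_f+n^{-1}\sum_{g\in T_f}m'_g\;,\qquad A_e^2=\sum_{f\in T}\pi_f\exp(-2\alpha'\rho_T(e\,;f))\;.
\]
Each $g$ belongs to at most $Cn$ of the sets $T_f$. Hence
\[
\sum_{f\in T_e}\pi_f\leq C\sum_{g\in T_e}m'_g\leq C\,n\,\pi_e\;.
\]
The first inequality with $e=o$, together with $A_e^2\geq\pi_e\geq m_e'$, gives the first two assertions of (\ref{eA1}). The third follows from (\ref{epath}), because
\[
\sum_{f\in T_e}A_f^2\leq C\sum_{g\in T_e}\pi_g+C\sum_{g\in T\backslash T_e}\pi_g\exp(-2\alpha'\rho_T(e\,;g))\leq C\,n\,A_e^2\;.
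\]

The tree has at most $n^C$ edges and $m(T)\leq n^Cm_e$, so all ratios $A_f/A_e$ are at most $n^C$. The pairs at distance $\rho>c\,\ell$ therefore contribute at most $n^C\exp(-c\,\ell)\leq C$ times $A_e$, or $A_e^2$, to the sums in (\ref{eA2}). For the other pairs we use $A_f\leq A_e\exp(\alpha'\rho_T(e\,;f))$. The terms of the first sum are then at most $A_e\exp(-\alpha'\rho_T(e\,;f))$. By (\ref{epath}) those of the second are at most $A_e^2\exp(-\alpha'\rho_T(f\,;e)-\alpha'\rho_T(e\,;g))$. Summation gives (\ref{eA2}).\qed

\proofof{Proposition~\ref{pwave}}
A change of orientation affects at most the sign of $\kappa$. As $T$ is bipartite, we may orient its edges so that all those at a given vertex have the same sign there. The restriction $G^{(0)}$ of $PP^*$ to $T\times T$ then satisfies $G^{(0)}_{ee}\geq4$. Moreover $G^{(0)}_{ef}\geq1$ if $e$ and $f$ have a common vertex, and $G^{(0)}_{ef}=0$ otherwise.

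The matrix norm $\|W\|=\sup_i\sum_k|W_{ik}|\exp(\alpha\rho(i\,;k))$ is submultiplicative, and $\|E\|\leq C\varepsilon$. If $\varepsilon$ is small and $|\zeta-1|\leq1/2$ then the Neumann series defines a symmetric matrix $\cR=(\zeta-E(t,\zeta))^{-1}$ with $\|\cR-\zeta^{-1}\|\leq C\varepsilon$. Its entries are continuous in $t$, holomorphic in $\zeta$ and real at $\zeta=1$. Let $G(t,\zeta)$ be the restriction of $P\cR P^*$ to $T\times T$. For $\zeta=1+\ii\eta$ write
\[
G=G^{(0)}+G^{(1)}+G^{(2)}\;,\qquad G^{(1)}=G(t,1)-G^{(0)}\;,\qquad G^{(2)}=G(t,\zeta)-G(t,1)\;.
\]
Then $G^{(1)}$ is real and symmetric. Using Cauchy's estimate for $G^{(2)}$, we have
\begin{equation}
|G^{(1)}_{ef}|\leq C\,\varepsilon\exp(-\alpha\rho(e\,;f))\;,\qquad|G^{(2)}_{ef}|\leq C\,\eta\exp(-\alpha\rho(e\,;f))\;.
\label{eG}
\end{equation}

Set $t_e=0$ for $e\notin T$. The unknowns are $t_e\in[0,1]$ for $e\in T$ and $\theta_e\in[-\pi/4,\pi/4]$ for $e\in T\backslash\{o\}$. Define phases by $\vartheta_o=0$ and $\vartheta_e=\vartheta_{e^-}+\theta_e$, and put
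\[
J_e=A_e\exp(\ii\vartheta_e)\;,\qquad\Phi_e=\overline{J_e}\,(GJ)_e\;,\qquad F_e=\sum_{f\in T_e}\IIm\Phi_f\;.
\]
We shall solve the system
\begin{equation}
t_e\RRe\Phi_e-A_e^2=0\quad(e\in T)\;,\qquad F_e=0\quad(e\in T\backslash\{o\})\;.
\label{esys}
\end{equation}
The Poincar\'e--Miranda theorem \cite{Kul} states that a continuous map from a box in $\Ri^k$ to $\Ri^k$ has a zero if each component has opposite signs on the corresponding pair of faces. We check these signs.

The phases of two edges with a common vertex differ by at most $\pi/2$. Hence all contributions of $G^{(0)}$ to $\RRe\Phi_e$ are non-negative. By (\ref{eA2}) and (\ref{eG}),
\begin{equation}
\RRe\Phi_e\geq(4-C\varepsilon)\,A_e^2\geq2A_e^2
\label{eRe}
\end{equation}
if $\varepsilon$ is small. So $t_e\RRe\Phi_e-A_e^2$ is negative for $t_e=0$ and positive for $t_e=1$.

Next let $e\neq o$. For any real symmetric matrix $W$ the terms with both indices in $T_e$ cancel in the following sum, and so
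\[
\sum_{f\in T_e}\IIm\big(\overline{J_f}\,(WJ)_f\big)=\sum_{f\in T_e}\,\sum_{g\in T\backslash T_e}W_{fg}\,A_fA_g\sin(\vartheta_g-\vartheta_f)\;.
\]
By (\ref{eA2}) the contribution of $G^{(1)}$ to $F_e$ is therefore at most $C\varepsilon A_e^2$ in modulus. That of $G^{(2)}$ is at most $C\eta\sum_{f\in T_e}A_f^2\leq C\varepsilon A_e^2$, by (\ref{eA1}) and (\ref{eA2}). For $W=G^{(0)}$ the only non-zero terms have $f=e$, and either $g=e^-$ or $g^-=e^-$. The corresponding phase differences are $-\theta_e$ and $\theta_g-\theta_e$. If $\theta_e=-\pi/4$ then all these terms are non-negative, and the one with $g=e^-$ is at least $A_eA_{e^-}/\sqrt2\geq cA_e^2$. If $\theta_e=\pi/4$ the signs are reversed. Thus, for a small structural $\varepsilon$, the function $F_e$ is positive on the face $\theta_e=-\pi/4$ and negative on the face $\theta_e=\pi/4$. Hence (\ref{esys}) has a solution.

For this solution and $e\neq o$ one has $\IIm\Phi_e=F_e-\sum_{f^-=e}F_f=0$. Consequently $t_e(GJ)_e=J_e$. At the remaining edge $\IIm\Phi_o=F_o$. Only $G^{(2)}$ contributes to $F_o$, so $|\IIm\Phi_o|\leq C\eta\,m(T)$. Therefore $\kappa=t_o(GJ)_o-J_o$ satisfies
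\[
|\kappa|=t_o\,|\IIm\Phi_o|/A_o\leq C\,\eta\,m(T)^{1/2}\;.
\]
Extend $J$ by zero and put $\xi=\cR P^*J$. Then
\[
(P^*tP-\zeta+E)\,\xi=P^*(t\,GJ-J)\;,
\]
which proves Statement~I. For $e\in T$ one has $|(P\xi)_e|=|\Phi_e|/A_e\geq A_e\geq m_e^{1/2}$ by (\ref{eRe}). Statement~III follows from $\|\cR\|\leq C$ and $A_e^2\leq Cm(T)$.\qed

\section{Resolvent bounds}\label{S6}

We now fix $\varepsilon$ as in Proposition~\ref{pwave}, and then $L$, $\lambda$ and $\Lambda_*$ as in Proposition~\ref{pnet}. From here on these are structural constants. For an operator $W$ on $L_2$ we define $\|W\|_{p\to p}$ as the supremum of $|\int(Wf)\,g\,d\mu|$ over bounded compactly supported $f$, $g$ with $\|f\|_p=\|g\|_{p'}=1$.

\begin{thm}\label{tres}
Assume {\rm(D)}, {\rm(P)} and {\rm(S)}, and let $\Lambda\geq\Lambda_*$. There is an $N_0$, depending only on $C_0$, $\beta$ and $\Lambda$, with the following property. Let $x\in X$, $r>0$ and $N\geq N_0$, with $Nr\leq\diam X$, and put $z=\lambda r^{-\beta}(1+\ii/N)$. Then there is an $a_0\in\cA_{\Lambda_*}$ such that
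\[
\|z\,(H_a-z)^{-1}\|_{p\to p}\geq N\,(\log N)^{-C}\,\Big(|B(x\,;Nr)|/|B(x\,;r)|\Big)^{|1/p-1/2|}
\]
for all $p\in[1,\infty]$ and every $a\in\cA_\Lambda$ which equals $a_0$ on $B(x\,;Nr)\backslash B(x\,;r)$.
\end{thm}
\proof
Replacing $d$ by $d/r$ and $h$ by $r^\beta h$ does not alter $C_0$, so we may assume $r=1$. The resolvent equals its transpose, so we may also assume $p\leq2$.

Choose $i_0$ with $d(x\,;x_{i_0})<L$ and apply Proposition~\ref{ptree} with $n=c_0N$. Here $c_0\leq\varepsilon\wedge L^{-1}$ is a structural constant, so small that $x_j\in B(x\,;N/2)$ for all vertices $j$ of $T$. Apply Proposition~\ref{pwave} with $\eta=1/N$. Let $a_0=a_t$ and $u=\sum_im_i^{-1/2}\xi_iu_i$. By Propositions~\ref{pnet}.III and \ref{pwave}.I, and the regularity of the form, $u=(H_{a_0}-z)^{-1}f$ with
\[
f=\lambda\,\kappa\,m_o^{1/2}\sum_k\sigma_{ok}\,|B(x_k\,;1)|^{-1}\one_{B(x_k;1)}\;.
\]
The sum has two terms, and now $|B(x_k\,;1)|\sim m_k$. Hence
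\begin{equation}
\|f\|_p\leq C\,N^{-1}\,m(T)^{1/2}\,m_o^{1/p-1/2}\;.
\label{ef}
\end{equation}
Since $\langle u\rangle_i=m_i^{-1/2}\xi_i$, Proposition~\ref{pwave}.II states that $|\langle u\rangle_j-\langle u\rangle_k|\geq1$ for each edge $\{j,k\}$ of $T$. Let $\Omega$ be the union of the balls $B(x_j\,;1)$ over the vertices of $T$. As the degrees are bounded,
\begin{equation}
\int_\Omega|u|\,d\mu\geq c\,m(T)\;,\qquad|\Omega|\leq m(T)\;.
\label{eu}
\end{equation}

Let $S$ be the complement of $B(x\,;N)\backslash B(x\,;1)$. By Proposition~\ref{ptree}.I one has $d(x_j\,;S)\geq c\,\ell$ for each vertex $j$ of $T$. Hence $\rho(i\,;e)+d(x_i\,;S)\geq c\,\ell$ for all $i\in I$ and $e\in T$. Propositions~\ref{pnet}.II and \ref{pwave}.III then give
\[
\Gamma(u)(S)^{1/2}\leq C\,m(T)^{1/2}\sum_{e\in T}\sum_{i\in I}\exp\big(-\alpha\rho(i\,;e)-c\,d(x_i\,;S)\big)\leq N^C\exp(-c\,\ell)\,m(T)^{1/2}\;.
\]
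Suppose $a=a_0$ outside $S$ and let $u'=(H_a-z)^{-1}f$. By Lemma~\ref{lpert},
\[
\int_\Omega|u'-u|\,d\mu\leq m(T)^{1/2}\,\|u'-u\|_2\leq\Lambda\,N^C\exp(-c\,\ell)\,m(T)\;.
\]
Since $\ell\sim(\log N)^2$, the function $u'$ also satisfies (\ref{eu}) if $N_0$ is large. H\"older's inequality gives $\|u'\|_p\geq c\,m(T)^{1/p}$. Thus, by (\ref{ef}),
\[
\|u'\|_p/\|f\|_p\geq c\,N\,(m(T)/m_o)^{1/p-1/2}\;.
\]
Finally $m(T)/m_o\geq(\log N)^{-C}|B(x\,;N)|/|B(x\,;1)|$ by Proposition~\ref{ptree}.III.\qed

Because the coefficient is prescribed only on an annulus, one operator can satisfy infinitely many of these bounds. To formulate this we need a topology on $\cA_\Lambda$. Choose real functions $v_k\in D(h)\cap C_c(X)$ whose span is dense in $D(h)$, and put
\[
\nu=\sum_k2^{-k}(1+h(v_k))^{-1}\,\Gamma(v_k)\;.
\]
This is a finite measure, and every $\Gamma(u)$ is absolutely continuous with respect to it. It has no atoms, because the image of $\Gamma(v_k)$ under $v_k$ is absolutely continuous with respect to Lebesgue measure (\cite{CF}, Theorem~4.3.8). We identify coefficients which agree $\nu$-almost everywhere and give $\cA_\Lambda$ the complete metric of $L_1(\nu)$. If $\beta=2$ then $\nu$ and $\mu$ have the same null sets \cite{KM1}, so the topology is that of local convergence in measure.

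\begin{thm}\label{tgen}
Assume {\rm(D)}, {\rm(P)} and {\rm(S)}, and let $\Lambda\geq\Lambda_*$. There is a dense $G_\delta$ subset $\cA_\Lambda^{\rm gen}$ of $\cA_\Lambda$ such that
\begin{equation}
\sup_{0<\arg z\leq\pi/4}(\arg z)^{1+s}\,\|z\,(H_a-z)^{-1}\|_{p\to p}=\infty
\label{eblow}
\end{equation}
for all $a\in\cA_\Lambda^{\rm gen}$, all $p\in[1,\infty]$ and all $s$ with $0\leq s<Q\,|1/p-1/2|$.
\end{thm}
\proof
Fix rational numbers $p\in[1,2)$ and $s\in[0,Q(1/p-1/2))$, and a positive integer $k$. Let ${\cal O}$ be the set of $a$ for which the supremum in (\ref{eblow}) exceeds $k$. By Lemma~\ref{lpert} and dominated convergence the resolvent is strongly continuous in $a$. Its $L_p$ norm is therefore lower semicontinuous, and ${\cal O}$ is open.

To prove that ${\cal O}$ is dense fix $a_1\in\cA_\Lambda$ and $\tau>0$. Call an annulus $B(x\,;R)\backslash B(x\,;r)$, with $0<r\leq R\leq\diam X$, {\em light} if its $\nu$-measure is less than $\tau$. Choose a ball $B(x_*\,;R_1)$ whose complement has $\nu$-measure less than $\tau$. Since $\nu$ has no atoms, compactness gives an $r_1>0$ such that $\nu(B(x\,;r_1))<\tau$ for all $x$. Put $r_x=r_1\vee(d(x\,;x_*)-R_1)$. An annulus centred at $x$ is light if $R\leq r_x$ or if $r\geq r_x+2R_1$. Thus every annulus is the union of at most two light annuli and one whose radii have ratio at most $1+2R_1/r_1$.

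Choose $q<Q$ with $s<q\,(1/p-1/2)$. If (\ref{eQ}) held for the light annuli then, by this decomposition and (D), it would hold for all annuli, contrary to the definition of $Q$. In view of (\ref{evol}) there are consequently light annuli with $N=R/r$ arbitrarily large and
\[
|B(x\,;R)|\geq N^q\,|B(x\,;r)|\;.
\]
Let $a$ equal the coefficient $a_0$ of Theorem~\ref{tres} on such an annulus, and $a_1$ elsewhere. Then $\|a-a_1\|_{L_1(\nu)}\leq\Lambda\tau$. The supremum in (\ref{eblow}) is at least $(2N)^{-1-s}N^{1+q(1/p-1/2)}(\log N)^{-C}$, which exceeds $k$ for large $N$. So ${\cal O}$ is dense.

Let $\cA_\Lambda^{\rm gen}$ be the intersection of these countably many sets. It is dense by Baire's theorem. Suppose that the supremum were finite for some $a\in\cA_\Lambda^{\rm gen}$, some real $p<2$ and some $s<Q(1/p-1/2)$. It is always finite for $p=2$ and $s=0$. By interpolation it would be finite for a rational $p_1\in(p,2)$ and a rational $s_1<Q(1/p_1-1/2)$, which is a contradiction. The case $p>2$ follows by duality.\qed

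\section{Applications}\label{S7}

A multiplier theorem of order $s$ implies a resolvent bound of order $s$, and so do the other standard estimates of spectral analysis. Hence Theorem~\ref{tgen} determines all the corresponding exponents. In this section constants may depend on the operator, on $p$ and on $s$.

\subsection{Spectral multipliers}

Fix a non-zero $\omega\in C_c^\infty(0,\infty)$. For a bounded Borel function $F$ on $[0,\infty)$ set
\[
\|F\|_{(s)}=|F(0)|+\sup_{t>0}\|\omega\,F(t\,\cdot)\|_{C^s}\;.
\]
If $F$ is holomorphic in the sector $|\arg z|<\theta$, let $\|F\|_{\theta,\infty}$ denote its supremum there, and define $F(H)$ with the convention $F(0)=0$.

\begin{thm}\label{tmain}
Assume {\rm(D)}, {\rm(P)} and {\rm(S)}. Let $\Lambda\geq\Lambda_*$ and let $H=H_a$ with $a\in\cA_\Lambda^{\rm gen}$. Each of the following statements is true if $s>Q\,|1/p-1/2|$ and false if $0\leq s<Q\,|1/p-1/2|$.
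\begin{enumerate}
\item {\rm(}For $1\leq p<\infty$.{\rm)} If $\|F\|_{(s)}<\infty$ then $F(H)$ is bounded on $L_p$, or is of weak type $(1,1)$ in the case $p=1$.
\item {\rm(}For $1\leq p\leq\infty$.{\rm)} $\;\sup_{R>0}\|(I-H/R)_+^s\|_{p\to p}<\infty$.
\item {\rm(}For $1<p<\infty$.{\rm)} $\;\|F(H)\|_{p\to p}\leq C\,\theta^{-s}\,\|F\|_{\theta,\infty}$ for all $\theta\in(0,\pi/2)$ and all holomorphic $F$.
\item {\rm(}For $1\leq p\leq\infty$.{\rm)} $\;\|\exp(-wH)\|_{p\to p}\leq C\,(|w|/\RRe w)^s$ for all $w$ with $\RRe w>0$.
\item {\rm(}For $1\leq p\leq\infty$.{\rm)} $\;\|z\,(H-z)^{-1}\|_{p\to p}\leq C\,(\arg z)^{-1-s}$ for $0<\arg z\leq\pi/4$.
\end{enumerate}
\end{thm}
\proof
For $s>Q|1/p-1/2|$, Statements~I--IV are known for every positive self-adjoint operator on a doubling space whose heat kernel has the upper bound (\ref{eHK}). Statement~I is Theorem~3.1 of \cite{DOS} and its $L_p$ version in \cite{KU}. Statement~II is Corollary~6.3 of \cite{DOS}, interpolated with $L_2$. Statement~III is Proposition~8.1 of \cite{DOS}, and Statement~IV is proved in \cite{CCO}. By Theorem~\ref{tgen} it now suffices to show that each of Statements~I--IV implies a bound as in Statement~V. Write $\theta=\arg z$ and $F_z(y)=z/(y-z)$.

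Suppose Statement~I holds with $p>1$. The closed graph theorem gives $\|F(H)\|_{p\to p}\leq C\|F\|_{(s)}$. But $\|F_z\|_{(s)}\leq C\theta^{-1-s}$, by differentiation for integer $s$ and by interpolation in general. So Statement~V follows. If Statement~I holds with $p=1$ then it holds with the same $s$ for every $p\in(1,2)$, by the Marcinkiewicz theorem. Hence $s\geq Q/2$.

If Statement~II holds, use the identity
\[
(y-z)^{-1}=(s+1)\int_0^\infty R^s\,(1-y/R)_+^s\,(R-z)^{-s-2}\,dR\qquad(y\geq0)
\]
and the bound $|z|\int_0^\infty R^s|R-z|^{-s-2}\,dR\leq C\theta^{-1-s}$.

If Statement~III holds, use $\|F_z\|_{\theta/2,\infty}\leq C/\theta$. The convention at zero changes the operator by the projection onto the kernel of $H$. By (P) the kernel contains only constants, so this projection is bounded on $L_p$.

If Statement~IV holds, write $(H-z)^{-1}$ as the integral of $\exp(wz)\exp(-wH)$ along the ray $\arg w=(\pi-\theta)/2$. On this ray $\RRe w=|w|\sin(\theta/2)$ and $\RRe(wz)=-|w||z|\sin(\theta/2)$. Statement~V again follows.\qed

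\subsection{Gru\v{s}in operators}

Let ${\bf C}_\delta$ be the coefficient matrix of the operator (\ref{eGr}). A measurable symmetric matrix ${\bf C}$ comparable with ${\bf C}_\delta$ defines a Gru\v{s}in operator by closure of its form. So does $a{\bf C}$, for each $a\in\cA_\Lambda$.

\begin{cor}\label{cGr}
For all $n_1$, $n_2$ and all admissible $\delta_1,\delta_1',\delta_2,\delta_2'$ there is a Gru\v{s}in operator with these parameters for which the conclusions of Theorem~$\ref{tmain}$ hold with $Q=D\vee D'$. If $n_1\geq2$, or if $\delta_1\vee\delta_1'<1/2$, then for every ${\bf C}$ and all large $\Lambda$ they hold for the operator with coefficients $a{\bf C}$, for generic $a\in\cA_\Lambda$.
\end{cor}
\proof
Let $d$ be the Riemannian distance of ${\bf C}_\delta$. It is a path distance with compact closed balls (\cite{RS1}, Section~5), and hence is geodesic. Corollary~5.2 of \cite{RS1} gives (\ref{eQ}) with $q=D\vee D'$. By Proposition~5.1 of that paper $|B(0\,;r)|$ is comparable with $r^D$ for $r\leq1$ and with $r^{D'}$ for $r\geq1$. Therefore $Q=D\vee D'$. Condition (S) holds with $\beta=2$, by truncation of the distance. If $n_1\geq2$ or $\delta_1\vee\delta_1'<1/2$ then (P) holds by Theorem~1.1 of \cite{RS2}, and Theorem~\ref{tmain} applies.

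In the remaining cases $n_1=1$ and (P) fails. We then work on the half-space $X_+=\{x_1\geq0\}$, with the form of $H_\delta$ restricted to functions even in $x_1$. Reflection preserves lengths, so $X_+$ is geodesic. It satisfies (D) and (S), and has the same doubling dimension. To check (P) use the coordinate $\sigma=\int_0^{x_1}c_1^{-1/2}$. The measure becomes $c_1^{1/2}\,d\sigma\,dx_2$ and the energy density becomes $|\partial_\sigma u|^2+c_2|\nabla_{x_2}u|^2$. Both $c_1$ and $c_2$ are non-decreasing doubling functions of $\sigma$. Each ball of radius $r$ lies in a box
\[
[\sigma_0,\sigma_0+2r]\times\{x_2:|x_2-y_2|\leq r\,c_2(\sigma_0+2r)^{1/2}\}\;,\qquad\sigma_0\geq0\;,
\]
of diameter at most $Cr$. On the half of the box where $\sigma\geq\sigma_0+r$ the coefficients are comparable with constants, so the Euclidean Poincar\'e inequality applies after rescaling. On the other half the monotonicity of $c_1$ gives
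\[
|u(\sigma,x_2)-u(\sigma+r,x_2)|^2\,c_1(\sigma)^{1/2}\leq r\int_\sigma^{\sigma+r}|\partial_\sigma u(\sigma',x_2)|^2\,c_1(\sigma')^{1/2}\,d\sigma'\;.
\]
Integrating this bound, and using $c_1(\sigma)\leq c_1(\sigma+r)$, extends the Poincar\'e inequality to the whole box. Thus (P) holds on $X_+$.

Take $a\in\cA_\Lambda^{\rm gen}$ on $X_+$ and extend it evenly. The operator with coefficients $a{\bf C}_\delta$ acts on even functions as the half-space operator, so it satisfies (\ref{eblow}). It has Gaussian upper bounds by \cite{RS1}, Corollary~6.6, and its kernel as an operator on $L_2$ is trivial. The proof of Theorem~\ref{tmain} now applies without change.\qed

For example, the weak type threshold of $-\partial_1^2-x_1^2\,\partial_2^2$ is $1$, by \cite{MS}. For a generic $a$ of large bounded contrast the threshold of $-\partial_1\,a\,\partial_1-x_1^2\,\partial_2\,a\,\partial_2$ is $3/2$.

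\subsection{Subelliptic operators and fractals}

Let $X_1,\ldots,X_k$ be a basis of the first layer of a stratified group, or a system of smooth H\"ormander vector fields on a compact connected manifold with a smooth positive density. The control distance is geodesic, and (D), (P) and (S) hold with $\beta=2$ \cite{NSW} \cite{Jer}. So Theorem~\ref{tmain} applies to the operators
\[
H_a=\sum_{j=1}^kX_j^*\,a\,X_j\;.
\]
On a stratified group $Q$ is the homogeneous dimension. On the three-dimensional Heisenberg group, for instance, the generic weak type threshold is $2$, whereas that of the sublaplacian is $3/2$.

The standard forms on the Sierpi\'nski gasket and carpet satisfy (\ref{eHK}) with $\beta>2$ \cite{BP} \cite{BB}. Their geodesic distances are comparable with the Euclidean distance. The generic critical order is therefore $Q|1/p-1/2|$ with $Q=\log3/\log2$ and $Q=\log8/\log3$, respectively. The exponent $\beta$ plays no part in the answer.

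\subsection{Concluding remarks and comments}

Corollary~\ref{cGr} is consistent with the expectation in \cite{RS1} that many Gru\v{s}in operators admit a smaller exponent. It shows that any such improvement must use information about the coefficients beyond their equivalence class. The same applies to every geometry covered by Theorem~\ref{tmain}. In particular the doubling dimension has a spectral description: it is twice the largest weak type threshold of the operators $H_a$.

Three questions are not settled here. The logarithm in Theorem~\ref{tres} prevents any conclusion at the endpoint $s=Q|1/p-1/2|$. The contrast $\Lambda_*$ supplied by the proof is large, and we do not know for which spaces it can be taken close to one. Finally, our construction uses the Poincar\'e inequality, whereas the sufficient conditions of \cite{DOS} need only the upper kernel bound. Corollary~\ref{cGr} gives examples where sharpness persists without that inequality, but we have no general result of this kind.

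\end{document}
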